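\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\A}{\mathcal A}
\newcommand{\OO}{\mathcal O}
\newcommand{\m}{\mathfrak m}
\newcommand{\pf}{\noindent{\it Proof:} }
\newcommand{\epf}{\hfill$\Box$\medskip}

\begin{document}

\title{On singular points of flat webs in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We classify the singular points of flat $(n+1)$-webs in $\C^n$ for all $n\ge3$. The web directions, counted with multiplicities, are assumed to stay in general position, and two kinds of degeneration along a hypersurface are excluded. Neither smoothness of the equation nor a symmetry is assumed. Webs of hypersurfaces are then classified by Gorenstein curve singularities with a differential and a divisor, and webs of curves by germs of F-manifolds. For a smooth connected equation with $n\ge4$ the first class reduces to one Clairaut system, while the second reproduces the classification of isolated critical points of functions, beginning with the ADE series. We also extend Tr\'epreau's algebraization theorem for $d$-webs of maximal rank, $d>2n$, to singular points.
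\end{abstract}

\section{Introduction}

Let $X=(\C^n,0)$, $n\ge2$, and $\OO=\OO_X$. All objects are holomorphic, and equivalence means a biholomorphism germ of $X$. By an {\it implicit system of degree $d$} we mean a reduced analytic subspace
$$
M\subset\PP(T^*X)\qquad\mbox{or}\qquad M\subset\PP(TX),
$$
finite over $X$, whose ring of functions $\A$ is a free $\OO$-module of rank $d$. The fibre $M_x\subset\PP^{n-1}$ is a scheme of length $d$ with algebra $\A_x$. The point $x$ is {\it regular} if $M_x$ consists of $d$ distinct points. The remaining points form the {\it discriminant}.

In the first case $M$ defines $d$ hyperplane fields near a regular point. We assume that they are integrable, so the solutions form a {\it web of hypersurfaces}. In the second case $M$ is an implicit system of ODEs, and its solutions form a {\it web of curves}.

\begin{definition}
The system is in general position if no hyperplane of $\PP^{n-1}$ contains a subscheme of $M_0$ of length $n$. A system of degree $n+1$ in general position is flat if near every regular point there are coordinates in which its $n+1$ fields are constant.
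\end{definition}

General position is an open condition, and at regular points it is part of the usual definition of a web. For $n=2$ it holds automatically. Flat systems are then the equations $p^3+a(x,y)p^2+b(x,y)p+c(x,y)=0$, $p=dy/dx$, with a hexagonal web of solutions.

A flat web has no invariants at regular points, so its local theory is concentrated on the discriminant. In the plane, Agafonov \cite{A1} proved that if $M$ and the critical curve of $M\to X$ are smooth, then a triple root has one of two normal forms, conjectured by Nakai:
\begin{equation}\label{plane}
p^3+px-y=0,\qquad p^3+2xp+y=0.
\end{equation}
He also showed that functional moduli appear when the regularity is dropped. Later he classified the planar germs having a holomorphic Chern connection and an infinitesimal symmetry \cite{A2}, and related them to Frobenius 3-folds \cite{A3,A4}. Generic singularities of implicit equations and systems, without the flatness condition, were studied in \cite{D,DIIS,I,N}. For webs as subvarieties of $\PP(T^*X)$ see \cite{CL,PP}. We know of no classification of singular flat webs for $n\ge3$.

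It turns out that the two equations (\ref{plane}) belong to two different constructions, and that in higher dimensions these constructions give the whole classification.

\begin{example}\label{abel}{\rm
Let $B$ be the germ of a reduced curve at a finite set of points. Its dualizing module $\omega_B$ consists of the meromorphic forms $\eta$ on the normalization such that the residues of $f\eta$ sum to zero for every $f\in\OO_B$ (see \cite{S}). Suppose that $\omega_B$ has a generator $\sigma$, i.e.\ that $B$ is Gorenstein. For a plane curve $h(\xi,\zeta)=0$ one can take $\sigma=d\xi/h_\zeta$. Let $D=\{g_0=0\}$ be a Cartier divisor of degree $n+1$ passing through all base points of $B$. Choose a basis $g_1,\dots,g_{n+1}$ of $\OO_B/(g_0)$, and let $b_i(y)$ be the zeros of
$$
G=g_0+y_1g_1+\dots+y_{n+1}g_{n+1}.
$$
We shall see that $\sum b_i^*\sigma$ is a closed holomorphic form without zeros on $(\C^{n+1},0)$. On its leaf through $0$ the equations $b_i={\rm const}$ define the {\it Abel web} of $(B,\sigma,D)$.

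For $B=(\C,0)$ and $\sigma=dz$ we get the Clairaut system whose solutions are the hyperplanes
\begin{equation}\label{clairaut}
z^{n+1}+x_1z^{n-1}+\dots+x_{n-1}z+x_n=0,\qquad z={\rm const}.
\end{equation}
For $n=2$ this is the first equation in (\ref{plane}).}
\end{example}

\begin{example}\label{booklet}{\rm
Let $Y$ be a germ of a manifold of dimension $n+1$, with a commutative associative multiplication on $TY$ that has a unit $e$ and is semisimple at generic points. It is an {\it F-manifold} iff its idempotent vector fields commute at semisimple points (see \cite{HM} and \cite[Theorem 3.2]{H}). Suppose that this holds and that the algebra $T_0Y$ is Gorenstein. The idempotents project to a web of curves on the space $X$ of trajectories of $e$. Following \cite{A3}, where $Y$ is a Frobenius 3-fold, we call it the {\it booklet web} of $Y$.

For instance, let $f(z_1,\dots,z_r)$ have an isolated critical point with Milnor number $n+1$, and let $1,f_1,\dots,f_n$ be a basis of its Jacobian algebra. The base of the miniversal unfolding of $f$ is an F-manifold. Its booklet web $W_f$ consists of the curves along which $n$ of the $n+1$ critical values of
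\begin{equation}\label{unfolding}
f(z)+x_1f_1(z)+\dots+x_nf_n(z)
\end{equation}
have constant differences. The unfolding $z^4/4+xz^2/2+yz$ gives $8p^3+2xp+y=0$, which is the second equation in (\ref{plane}) up to scaling.}
\end{example}

We need one restriction on the fibres in codimension one.

\medskip
\noindent{\bf (R)} {\it For $x$ outside an analytic subset of codimension two, $M_x$ is neither a single point whose maximal ideal satisfies $\m^4=0$, nor a pair of double points.}

\medskip
For $n=3$ this says that at least one of the four directions is simple at generic points of the discriminant. For $n\ge4$ it holds whenever $M$ is normal, and whenever $\A$ is given by one monic polynomial $F(x,z)$. It also holds whenever the directions do not all coincide along a hypersurface and $n\ge4$.

\begin{theorem}\label{main}
Let $n\ge3$, and let $M$ be a flat system of degree $n+1$ in general position that satisfies {\rm(R)}.
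\begin{itemize}
\item[i)] If its solutions are hypersurfaces, then they form the Abel web of a triple $(B,\sigma,D)$, up to equivalence. The triple is unique up to isomorphism and a constant factor in $\sigma$.
\item[ii)] If its solutions are curves, then they form the booklet web of an F-manifold germ $Y$ as in Example \ref{booklet}, up to equivalence. This germ is unique up to isomorphism and a constant factor in the multiplication.
\end{itemize}
Conversely, every Abel web and every booklet web is flat and in general position.
\end{theorem}

\begin{theorem}\label{smooth}
Let $M$ be a smooth flat system of degree $n+1$ in general position, with $M_0$ supported at one point. Suppose that $n\ge4$, or that $n=3$ and {\rm(R)} holds.
\begin{itemize}
\item[i)] A web of hypersurfaces is equivalent to the Clairaut web (\ref{clairaut}).
\item[ii)] A web of curves is equivalent to $W_f$ for an isolated critical point $f$ with Milnor number $n+1$. Two webs $W_f$ and $W_{\tilde f}$ are equivalent iff $\tilde f$ is stably right equivalent to $cf$ for a constant $c\neq0$.
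\end{itemize}
In particular, the lists in ii) for $n=3,4,5,6$ are
$$
\{A_4,D_4\},\quad\{A_5,D_5\},\quad\{A_6,D_6,E_6\},\quad\{A_7,D_7,E_7\},
$$
and the first modulus appears for $n=7$.
\end{theorem}

The same method applies to webs of hypersurfaces of higher degree. The {\it dual web} of a reduced curve of degree $d$ in $\PP^n$ is the web on the dual space whose leaves consist of the hyperplanes through a point of the curve. By the theorem of Bol and Tr\'epreau \cite{T}, for $n\ge3$ and $d\ge2n$ every $d$-web of maximal rank is equivalent to a dual web near a regular point.

\begin{theorem}\label{algebraization}
Let $n\ge3$ and $d>2n$. Let $M\subset\PP(T^*X)$ be a system of degree $d$ in general position whose web has maximal rank at regular points. If $n<5$, suppose that $M_x$ has at least $6-n$ distinct points for $x$ outside a subset of codimension two. Then the web is equivalent, in a full neighborhood of $0$, to a germ of the dual web of an algebraic curve of degree $d$.
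\end{theorem}

Here the hyperplane corresponding to $0$ may be tangent to the curve or pass through its singular points.

The central step is to show that the connection of the web has no poles. In the plane this is false, and holomorphy has to be assumed. For $n\ge3$ we take the leading coefficient of a hypothetical pole at a generic point $x$ of the polar hypersurface. It satisfies identities in the finite-dimensional algebra $\A_x$, and general position forces it to vanish. The curve $B$ is then recovered as the space of leaves of $M$, and the F-manifold as $X\times\C$. The passage from F-manifolds to critical points in Theorem \ref{smooth} is Hertling's \cite{H}. Section \ref{remarks} shows that neither general position nor (R) can be omitted.

\section{The connection form}

In this section we translate general position into algebra and define the connection form. In Sections 2--5 the degree is $n+1$.

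An $\OO$-linear map $\rho:\A\to\OO$ is a {\it Frobenius form} if the pairing $\rho(ab)$ is non-degenerate. Equivalently, $\ker\rho$ contains no non-zero ideal of $\A_0$. Such a form exists iff $\A_0$ is Gorenstein.

Put $E=TX$ for webs of hypersurfaces and $E=T^*X$ for webs of curves. Sections of $E$ are linear forms on the projective spaces containing the $M_x$. Trivializing the tautological bundle on $M$, we obtain a restriction map $\theta:E\to\A$, defined up to a unit of $\A$.

\begin{lemma}\label{frob}
If $M$ is in general position, then $\theta$ is an isomorphism onto the kernel of a Frobenius form $\rho$. Conversely, let $\A$ be an algebra, free of rank $n+1$, with a Frobenius form $\rho$ and an isomorphism $\theta:E\to\ker\rho$. Then $\ker\rho$ contains a unit, and $\theta$ embeds the spectrum of $\A$ in general position.
\end{lemma}
\pf It suffices to work over $0$. As $M_0$ lies in no hyperplane, $\theta$ is injective, so its image is the kernel of a functional $\rho$. If this kernel contained a non-zero ideal, it would contain a one-dimensional ideal. A generator of that ideal would be a linear form vanishing on a subscheme of length $n$.

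Conversely, the hyperplane $\ker\rho$ is not one of the finitely many maximal ideals, so it contains a unit $u$. Replacing $(\theta,\rho)$ by $(\theta/u,\rho(u\,\cdot))$ we can assume $1\in\ker\rho$. Then $\ker\rho$ is not a subalgebra, since an isotropic subspace has dimension at most $(n+1)/2<n$. Hence it generates $\A_0$, and $\theta$ is an embedding. A non-zero linear form vanishing on a subscheme of length $n$ would span an ideal inside $\ker\rho$. \epf

Near a regular point an element $a\in\A$ is a collection of functions $a_i$, $i=1,\dots,n+1$, and $\rho(a)=\sum\rho_ia_i$ with $\rho_i\ne0$. Let $K$ be the algebra of meromorphic sections of $\A$. Vector fields on $X$ act on $K$ componentwise. This action can create poles along the discriminant.

\smallskip
\noindent$\bullet$ {\it Hypersurfaces.} The 1-forms $\sigma_i=\rho_i\theta_i$ define the web and sum to zero. By Lemma \ref{frob} the map
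$$
a\mapsto\alpha_a=\rho(a\theta)=\sum a_i\sigma_i
$$
is an isomorphism $\A/\OO\to T^*X$. The linear relation among the $\sigma_i$ is unique. So for a flat web $\sigma_i=\kappa\,du_i$, where the $u_i$ are linear functions of the flat coordinates. With $\gamma=d\kappa/\kappa$ we have
\begin{equation}\label{gh}
d\sigma_i=\gamma\wedge\sigma_i .
\end{equation}

\noindent$\bullet$ {\it Curves.} The vector fields $\xi_i=\rho_i\theta_i$ define the web and sum to zero, and $a\mapsto V_a=\sum a_i\xi_i$ is an isomorphism $\A/\OO\to TX$. Let $a^0=a-{\rm tr}(a)/(n+1)$ be the trace-free part of $a$. Define a holomorphic $\A$-valued 1-form $\varphi$ by $\varphi(V_a)=a^0$. For a flat web the fields $\kappa\xi_i$ are constant in the flat coordinates for some function $\kappa$, and so are the forms $\varphi_i/\kappa$. With $\gamma=d\kappa/\kappa$ we have
\begin{equation}\label{gc}
d\varphi=\gamma\wedge\varphi .
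\end{equation}

In both cases the {\it connection form} $\gamma$ is closed. It is the unique solution of a linear system with meromorphic coefficients, hence it is meromorphic on $X$. Multiplying $\rho$ by a unit $h\in\OO$ changes $\gamma$ by $\pm dh/h$, and the change of trivialization used in Lemma \ref{frob} does not affect it. So holomorphy of $\gamma$ is a property of the web. If $\gamma$ is holomorphic we normalize $\rho$ so that $\gamma=0$. The $\sigma_i$, respectively the $\xi_i$, are then determined by the web up to a common constant factor.

We shall use the following convention. If a finite family of meromorphic sections of free modules is not holomorphic, it has a polar hypersurface. Let $x$ be a generic point of this hypersurface, $t$ its local equation, and $\nu\ge1$ the highest pole order in the family. The values at $x$ of the sections multiplied by $t^\nu$ are the {\it leading coefficients}. They are not all zero.

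Recall also that a derivation of a finite-dimensional commutative $\C$-algebra kills the idempotents and takes values in the nilradical.

\section{Normal forms for webs of hypersurfaces}

We first exclude the poles of $\gamma$, and then classify the webs for which $\gamma$ is holomorphic.

\subsection{Poles of the connection form}

Identify a vector field $v$ with $\theta(v)\in\ker\rho$ whenever it appears as a factor. For vector fields $v,w$ define a derivation of $K$ by
$$
\delta_{vw}a=(da\wedge\theta)(v,w)=v(a)\,w-w(a)\,v .
$$
These derivations are tangent to the solutions lifted to $M$.

\begin{proposition}\label{polesh}
1) If $\gamma$ is holomorphic, then all $\delta_{vw}$ preserve $\A$.\\
2) If $n\ge3$ and {\rm(R)} holds, then $\gamma$ is holomorphic.
\end{proposition}
\pf Suppose that $\gamma$ or some $\delta_{vw}a$, $a\in\A$, has a pole. Pass to the leading coefficients of this family at a generic point $x$, keeping the notation. We get a linear form $\gamma$ on $T=\ker\rho\subset\A_x$ and derivations $\delta_{vw}$ of $\A_x$, bilinear and skew in $v,w\in T$, not all zero. The form $d\alpha_a=\rho(da\wedge\theta)+\gamma\wedge\alpha_a$ is holomorphic. This and the definition of $\delta$ give
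\begin{equation}\label{lead}
\rho(\delta_{vw}a)=\gamma(w)\rho(av)-\gamma(v)\rho(aw),\qquad u\delta_{vw}+v\delta_{wu}+w\delta_{uv}=0 .
\end{equation}

\noindent$\bullet$ {\it A formula for $\delta$.} Dividing $\theta$ and $\delta$ by a generic unit $u\in T$, and replacing $\rho$ by $\rho(u\,\cdot)$, we can assume $1\in T$. Put
$$
\delta_v=\delta_{v1},\qquad \tilde v=\gamma(1)v-\gamma(v).
$$
The second identity in (\ref{lead}) gives $\delta_{vw}=w\delta_v-v\delta_w$. The first, with $w=1$, gives $\rho(\delta_va)=\rho(a\tilde v)$. Therefore
\begin{equation}\label{parts}
\rho(b\,\delta_va)+\rho(a\,\delta_vb)=\rho(ab\tilde v),\qquad a,b\in\A_x .
\end{equation}
Apply (\ref{parts}) to both terms of $\rho(\delta_{vw}a)=\rho(w\delta_va)-\rho(v\delta_wa)$. Since $w\tilde v-v\tilde w=\gamma(w)v-\gamma(v)w$, the first identity in (\ref{lead}) becomes $\rho(a(\delta_vw-\delta_wv))=0$. Thus $\delta_vw=\delta_wv$ for $v,w\in T$.

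Koszul's combination of three copies of (\ref{parts}) now yields
$$
2\rho(w\,\delta_vu)=\rho(uw\tilde v+vw\tilde u-uv\tilde w),\qquad u,v,w\in T.
$$
The orthogonal complement of $T$ is $\C\cdot1$. Choose $g\in\A_x$, unique modulo $\C\cdot1$, with $\gamma(w)=\rho(gw)$ for $w\in T$. Then
\begin{equation}\label{koszul}
2\delta_vu\equiv\gamma(1)uv-\gamma(v)u-\gamma(u)v+\rho(uv)g\quad{\rm mod}\ \C\cdot1,\qquad u,v\in T .
\end{equation}

If $\gamma=0$, then $\delta_vu$ is a nilpotent scalar, so $\delta_vT=0$. By (\ref{parts}) every $\delta_va$ is then orthogonal to $T$, so it is also a nilpotent scalar. Hence $\delta=0$. This proves 1). To prove 2) it remains to show that $\gamma=0$ when $M_x$ is as in (R).

\smallskip
\noindent$\bullet$ {\it Several points.} For an idempotent $\varepsilon$, (\ref{lead}) gives $\gamma\wedge\alpha_\varepsilon=0$. If $M_x$ has at least three points, two of these covectors are independent, and $\gamma=0$.

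Let $M_x$ have two points, with idempotents $\varepsilon$ and $1-\varepsilon$. Suppose $\gamma=c\,\alpha_\varepsilon$ with $c\neq0$, and take $g=c\varepsilon$. The unit chosen above was generic, so $\rho(\varepsilon)=\alpha_\varepsilon(1)\ne0$. Hence the pairing $\rho(uv)$ is non-degenerate on $T'=T\cap\varepsilon\A_x$, which is the orthogonal complement of $\varepsilon$ in $\varepsilon\A_x$. The form $\gamma$ vanishes on $T'$, and (\ref{koszul}) gives
$$
2\delta_vu=c\,(\rho(\varepsilon)uv+\rho(uv)\varepsilon),\qquad u,v\in T' .
$$
This is an equality because both sides lie in $\varepsilon\A_x$. Evaluate it at the point $q$ corresponding to $\varepsilon$. We get $\rho(uv)=-\rho(\varepsilon)u(q)v(q)$, a form of rank at most one. So $\dim T'\le1$, and $q$ has length at most two. The same applies to the other point. As $n+1\ge4$, the fibre is a pair of double points, contrary to (R).

\smallskip
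\noindent$\bullet$ {\it One point.} Let $\m^k\ne0=\m^{k+1}$. By (R) we have $k\ge4$. The socle is one-dimensional, so $\m^k=\C s$ with $\rho(s)=1$. Put $N=\m\cap T$, so that $T=\C\cdot1\oplus N$ and $\m=N\oplus\C s$. Choose $g\in\m$, and set $\gamma(a)=\rho(ga)$ for all $a\in\A_x$. For $u,v\in N$ both sides of (\ref{koszul}) lie in $\m$, so it is an equality.

Take a generic $a\in N$. Then $\rho(a^k)\ne0$. For $v\in N$ apply $\rho$ to $\delta_v(a^k)=ka^{k-1}\delta_va$. The left side gives $\rho(a^k\tilde v)=-\gamma(v)\rho(a^k)$. Using (\ref{koszul}) on the right side we obtain
$$
(k-2)\gamma(v)\rho(a^k)=k\left[\rho(av)\gamma(a^{k-1})-\gamma(a)\rho(a^{k-1}v)\right].
$$
Both sides vanish for $v=s$, so this holds for all $v\in\m$. Taking $v=a^{k-1}$ gives $\gamma(a^{k-1})=0$. Taking $v=a$ then gives $\gamma(a)=0$.

Thus $\gamma$ vanishes on $\m$, and $g\in\C s$. By (\ref{koszul}), on $\m/\C s$ the derivation $\delta_a$ acts as multiplication by $\gamma(1)a/2$. The Leibniz rule for $a^2$ now gives $\gamma(1)a^3\in\C s$, whence $\gamma(1)a^4=0$. As $k\ge4$, we get $\gamma(1)=0$, and so $\gamma=0$. \epf

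\subsection{The case of a holomorphic connection form}

\begin{proposition}\label{classh}
For every $n\ge2$, Example \ref{abel} gives a bijection from triples $(B,\sigma,D)$, up to isomorphism and a constant factor in $\sigma$, to equivalence classes of flat webs of hypersurfaces in general position with holomorphic $\gamma$. Moreover, $M\cong B\times(\C^{n-1},0)$.
\end{proposition}
\pf $\bullet$ {\it From a triple to a web.} The algebra $\OO_{\C^{n+1}\times B}/(G)$ is free over $\OO_{\C^{n+1}}$, with basis $g_1,\dots,g_{n+1}$. On it define
$$
\rho(a)=-\frac1{2\pi i}\oint_{\partial B}\frac{a\sigma}{G},\qquad\theta=d_yG .
$$
The functional $\rho$ is well defined and holomorphic in $y$, because $\sigma\in\omega_B$. It is a Frobenius form. Indeed, if $\rho(ab)=0$ at $y=0$ for all $b$, then $a\sigma/g_0\in\omega_B=\OO_B\sigma$, so $a\in(g_0)$.

Differentiating $G(y,b_i(y))=0$ gives $b_i^*\sigma=\rho_i\theta_i$. Hence $\sum b_i^*\sigma=\rho(\theta)$ is holomorphic and closed. It has no zeros, since $\theta$ maps $T\C^{n+1}$ isomorphically onto the algebra.

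On its leaf $X$ we have $\theta:TX\cong\ker\rho$. By Lemma \ref{frob}, the space $M=\{G=0\}\subset X\times B$ is embedded in general position, and $\theta$ has no zeros on $M$. The implicit function theorem gives $M\cong B\times(\C^{n-1},0)$, so $M$ is reduced. The forms $\sigma_i=b_i^*\sigma$ are closed and sum to zero. Thus the web is flat and $\gamma=0$.

\smallskip
\noindent$\bullet$ {\it From a web to a triple.} Let $\gamma=0$. Choose coordinates $(x',x_n)$ and a trivialization in which $\theta=dx_n+\sum_{j<n}p_jdx_j$ with $p_j\in\A$. By Proposition \ref{polesh}, the derivations
$$
L_j=\partial_j-p_j\partial_n=\delta_{\partial_j\partial_n},\qquad j<n,
$$
are holomorphic vector fields on $M$. They span the tangent spaces of the lifted solutions, and they satisfy $L_jx_j=1$ and $L_jx_l=0$ for $l\ne j$, $l<n$. Hence they commute. Their flows identify $M$ with $B\times(\C^{n-1},0)$, where $B=\{x'=0\}\subset M$ (see \cite{R}). Let $b:M\to B$ be the projection.

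The space $B$ is reduced because $M$ is. Its ring is free of rank $n+1$ over $\C\{x_n\}$. The trace identifies $\omega_B$ with ${\rm Hom}_{\C\{x_n\}}(\OO_B,\C\{x_n\})\,dx_n$, and $\rho\,dx_n$ generates this module. So the restrictions $\sigma_i|_B=\rho_idx_n$ define a generator $\sigma$ of $\omega_B$. The forms $\sigma_i$ are closed and annihilate the $L_j$, so they are the branches of $b^*\sigma$.

On $M$ write $x_n=h(x',b)$, and put $\tilde G=x_n-h(x',b)$. Then $M=\{\tilde G=0\}\subset X\times B$ and $d_x\tilde G=\theta$ on $M$. The fibre $D=M_0$ is a Cartier divisor of degree $n+1$ on $B$.

Take any $g_0,\dots,g_{n+1}$ as in Example \ref{abel}. Multiplying $\tilde G$ by a unit we can assume $\tilde G(0,\cdot)=g_0$. The elements $g_1,\dots,g_{n+1}$ form a basis of $\A$. Expanding $g_0$ in this basis gives
$$
g_0+\sum y_j(x)g_j=u\,\tilde G,\qquad y(0)=0,\quad u(0,\cdot)=1 .
$$
Differentiating at $x=0$ and using the injectivity of $\theta$, we see that $x\mapsto y(x)$ is an immersion. It takes $M_x$ to the zero divisor of $G(y(x),\cdot)$. Since $\sum\sigma_i=0$, its image is the leaf of $\sum b_i^*\sigma$. It is therefore an equivalence with the Abel web.

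Finally, the triple is determined by the web. The ring $\OO_B$ is the ring of first integrals in $\A$. The ideal of $D$ is the kernel of $\OO_B\to\A_0$. The form $\sigma$ is determined by the $\sigma_i$, hence up to a constant. For an Abel web this recovers the original triple. \epf

\begin{corollary}
The webs of Proposition \ref{classh} have no functional moduli: each is specified by finitely many complex numbers.
\end{corollary}
\pf On every branch of $B$ choose a parameter $t$ in which $\sigma$ equals $dt$, $\lambda\,dt/t$ or $(t^{-m}+\lambda t^{-1})dt$, where $m$ is the order of its pole. Holomorphic forms on the normalization belong to $\OO_B\sigma$, so $\OO_B$ contains $\bigoplus t^m\C\{t\}$. The order of $g_0$ on each branch is at most $n+1$, so $(g_0)$ contains $\bigoplus t^{m+n+1}\C\{t\}$. Thus the triple is given by the numbers $m,\lambda$ and by two subspaces of the finite-dimensional algebra $\bigoplus\C\{t\}/(t^{m+n+1})$. \epf

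\section{Normal forms for webs of curves}

We follow the same two steps. The identity (\ref{hm}) below is a form of the Hertling--Manin identity \cite{HM}.

\subsection{Poles of the connection form}

\begin{proposition}\label{polesc}
If $n\ge3$ and {\rm(R)} holds, then $\gamma$ is holomorphic.
\end{proposition}
\pf For $a,c\in\A$ put $\{a,c\}=V_a(c)-V_c(a)\in K$. Its components are $\sum_j(a_j\,\xi_jc_i-c_j\,\xi_ja_i)$. The Leibniz rule gives
\begin{equation}\label{hm}
\{a^2,c^2\}-2a\{a,c^2\}-2c\{a^2,c\}+4ac\{a,c\}=0 .
\end{equation}
Evaluate (\ref{gc}) on $V_a$ and $V_c$. Since $\varphi([V_a,V_c])$ and the derivatives of ${\rm tr}\,a$ and ${\rm tr}\,c$ are holomorphic, we get
$$
\{a,c\}\equiv\gamma(V_a)c^0-\gamma(V_c)a^0\quad{\rm mod}\ \A .
$$
Suppose that $\gamma$ has a pole. Its leading coefficient is a non-zero linear form $\gamma$ on $\A_x$ with $\gamma(1)=0$. The bracket
$$
P(a,c)=\gamma(a)c^0-\gamma(c)a^0
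$$
then satisfies (\ref{hm}) on $\A_x$. Note that $a^0=a$ for nilpotent $a$.

\smallskip
\noindent$\bullet$ {\it Several points.} For an idempotent $\varepsilon\ne0,1$, identity (\ref{hm}) with $c=\varepsilon$ reads
$$
(1-2\varepsilon)\left(P(a^2,\varepsilon)-2aP(a,\varepsilon)\right)=0 .
$$
As $1-2\varepsilon$ is a unit, $P(\cdot,\varepsilon)$ is a derivation. For nilpotent $a$ the element $\gamma(a)\varepsilon^0-\gamma(\varepsilon)a$ is therefore nilpotent, so $\gamma(a)=0$. For another idempotent $\varepsilon'$ we get $\gamma(\varepsilon')\varepsilon^0=\gamma(\varepsilon)(\varepsilon')^0$. If $M_x$ has at least three points, these relations imply $\gamma=0$.

If it has two points, then $\gamma(\varepsilon)\ne0$, and the derivation acts on the nilradical as the scalar $-\gamma(\varepsilon)$. So the square of the nilradical is zero. A local Gorenstein algebra with $\m^2=0$ has length at most two. Hence $M_x$ is a pair of double points, contrary to (R).

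\smallskip
\noindent$\bullet$ {\it One point.} For $a,c\in\m$, identity (\ref{hm}) becomes
$$
\gamma(a^2)c^2-\gamma(c^2)a^2+2ac\,(\gamma(c)a-\gamma(a)c)=0 .
$$
By (R), a generic $a\in\m$ has $a^4\ne0$, and its non-zero powers are linearly independent. Taking $c=a^2$ gives $3\gamma(a^2)a^4-\gamma(a^4)a^2-2\gamma(a)a^5=0$. So $\gamma(a^2)=0$, and $\gamma$ vanishes on $\m^2$. Taking $c=a+a^2$ now gives $\gamma(a)(a^4+a^5)=0$. Hence $\gamma=0$, a contradiction. \epf

\subsection{The case of a holomorphic connection form}

The idea of lifting the commuting fields of a web to idempotents on $X\times\C$ appears for $n=2$ in \cite{A4}. Here the trace provides a canonical lift.

\begin{proposition}\label{classc}
For every $n\ge2$, Example \ref{booklet} gives a bijection from F-manifold germs $Y$ as in that example, up to isomorphism and a constant factor in the multiplication, to equivalence classes of flat webs of curves in general position with holomorphic $\gamma$. Moreover, the spectrum of $TY$ is $M\times(\C,0)$.
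\end{proposition}
\pf Let $Y$ be given. The unit $e$ commutes with the idempotents, so it preserves the multiplication. The $e$-invariant vector fields form a reduced $\OO$-algebra $\A$, free of rank $n+1$. Their projection $V:\A\to TX$ is surjective with kernel $\OO\cdot1$. Choose a Frobenius form $\rho$ on $\A$. The transpose of $V$ identifies $T^*X$ with $\ker\rho\subset\A\cong\A^*$. By Lemma \ref{frob} we get a system in general position. Its fields $\xi_i$ are the projections of the idempotents, so they commute. Hence the web is flat and $\gamma=0$.

Conversely, let a web with $\gamma=0$ be given, and put $Y=X\times(\C,0)$ with coordinate $s$ on the second factor. The form $ds+\varphi$ is an isomorphism from $TY$ to the pull-back of $\A$. Use it to transport the multiplication to $TY$. By (\ref{gc}) its components are closed, so $ds+\varphi_i=du_i$ near regular points. The idempotents are the commuting fields
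$$
\frac{\partial}{\partial u_i}=\xi_i+\frac1{n+1}\,\partial_s .
$$
Thus $Y$ is an F-manifold with unit $\partial_s$, with $T_0Y\cong\A_0$, and with the given booklet web.

These constructions are mutually inverse. Indeed, on any $Y$ the form $w\mapsto{\rm tr}(w\,\circ)/(n+1)$ is holomorphic, equals $\sum du_i/(n+1)$ at semisimple points, and takes the value $1$ on $e$. Its primitive $s$ splits $Y$ as $X\times(\C,0)$, and the identity map of $TY$ becomes $ds+\varphi$. The web determines $\varphi$ up to a constant factor. This factor rescales all the $u_i$, and hence the multiplication. \epf

\section{Proof of the classification theorems}

Theorem \ref{main}\,i) follows from Propositions \ref{polesh} and \ref{classh}. Theorem \ref{main}\,ii) follows from Propositions \ref{polesc} and \ref{classc}. The converse statement is contained in Propositions \ref{classh} and \ref{classc}.

Now let $M$ be smooth, or merely normal. Over a generic point of a hypersurface, each component of $M\to X$ has the form $(z,y)\mapsto(z^r,y)$. If such a fibre is a single point, its algebra is $\C[z]/(z^{n+1})$. So (R) holds for $n\ge4$, and Theorem \ref{main} applies under the hypotheses of Theorem \ref{smooth}.

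For a web of hypersurfaces, $M\cong B\times(\C^{n-1},0)$ is smooth and connected, so $B=(\C,0)$. In a suitable coordinate $\sigma=dz$ and $D=\{z^{n+1}=0\}$. The leaf of $\sum dz_i$ consists of the monic polynomials whose roots sum to zero. This gives (\ref{clairaut}).

For a web of curves, the algebra $T_0Y$ is local and the spectrum of $TY$ is smooth. We use Hertling's theorem \cite[Theorems 5.3 and 5.6]{H}. It states that the generically semisimple F-manifold germs with these two properties are exactly the bases of miniversal unfoldings of isolated critical points. It also states that two such germs are isomorphic iff the critical points are stably right equivalent. The coordinates $u_i$ are the critical values, so rescaling the multiplication replaces $f$ by $cf$. This proves ii).

All critical points with Milnor number at most $7$ are simple \cite{AGV}. They are weighted homogeneous, so the factor $c$ is irrelevant for them. For Milnor number $8$ the non-singular ternary cubic forms give a modulus, the $j$-invariant. \epf

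\section{Webs of maximal rank}

In this section we prove Theorem \ref{algebraization}. The role of $\gamma$ is played by the projective connection that straightens the web. We use the following known facts.

\begin{itemize}
\item The rank of a web is the dimension of its space of abelian relations. It is at most $\sum_{j\ge1}\max(0,d-j(n-1)-1)$. If equality holds and $d>2n$, the conormals impose exactly $2n-1$ conditions on quadrics \cite{CG,PP}.
\item A subscheme of $\PP^{n-1}$ of length at least $2n+1$, in general position and imposing at most $2n-1$ conditions on quadrics, lies on a smooth rational normal curve. This is Castelnuovo's lemma for schemes, due to Eisenbud and Harris \cite{EH1,EH2}; see also \cite{Y}.
\end{itemize}

The rank of ${\rm Sym}^2T_xX\to\A_x$ can only drop at special points. Hence every fibre $M_x$ lies on a rational normal curve.

\begin{lemma}\label{rnc}
Let $T$ be a vector space of dimension $n\ge3$. Let $Z\subset\PP(T^*)$ be a subscheme of a rational normal curve, of length $d\ge n+3$ and with at least $6-n$ distinct points. Let $\theta:T\to\OO_Z$ be the restriction map, extended linearly to $\OO_Z\otimes T$. Let $\Pi:{\rm Sym}^2T\to T$ be trace-free. Suppose that for every $v\in\ker\theta\subset\OO_Z\otimes T$ there is a derivation $\delta_v$ of $\OO_Z$ such that
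$$
(\delta_v\theta)(w)=\theta(\Pi(v,w))\qquad\mbox{for all }w\in\ker\theta .
$$
Then $\Pi=0$.
\end{lemma}
\pf The hypothesis does not depend on the trivialization. Identify $T$ with the polynomials in $y$ of degree at most $n-1$, and $\OO_Z$ with $\C[z]/(F)$, $\deg F=d$, so that $\theta$ is the substitution $y=z$. For $f,g\in\C[z][y]$ of degree at most $n-2$ in $y$, put
$$
C(f,g)=\Pi\big((y-z)f,(y-z)g\big)\big|_{y=z}\in\C[z].
$$
This form is symmetric and $\C[z]$-bilinear. The hypothesis says that
\begin{equation}\label{cong}
C(f,g)\equiv\delta_{(y-z)f}(z)\cdot g|_{y=z}\quad{\rm mod}\ F .
\end{equation}

Let $f,h\in\C[y]$ with $\deg h\le n-3$. The polynomial $C(f,(y-z)h)$ has degree at most $n+2<d$, and it is divisible by $F$. So it is zero. By bilinearity and symmetry,
$$
C(f,g)=c(z)\,(fg)|_{y=z},\qquad c=C(1,1).
$$
For $f=g=y^{n-2}$ the left side has degree at most $n+1$. Thus either $c=0$ or $\deg c\le5-n$. By (\ref{cong}), $c$ is nilpotent modulo $F$, so it vanishes at all points of $Z$. Hence $c=0$.

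Consequently the polynomial $\Pi(v,v)$ vanishes at every root of $v\in T$. For generic $v$ this makes it proportional to $v$. Therefore $\Pi(v,w)=\ell(v)w+\ell(w)v$ for a linear form $\ell$. As $\Pi$ is trace-free, $\ell=0$. \epf

\noindent{\it Proof of Theorem \ref{algebraization}:} Choose coordinates with $\theta=dx_n+\sum_{j<n}p_jdx_j$. The $p_j$ generate $\A$ over $\OO$. In these coordinates a projective connection is given by trace-free Christoffel symbols $\Gamma:{\rm Sym}^2TX\to TX$. The solutions are totally geodesic iff
\begin{equation}\label{geod}
\sum_{j<n}v(p_j)\,w_j=\theta(\Gamma(v,w))\qquad\mbox{for all }v,w\in\ker\theta\subset\A\otimes TX .
\end{equation}
By Tr\'epreau's theorem, near each regular point this linear system has a solution $\Gamma$, which is projectively flat. The solution is unique by Lemma \ref{rnc} with $\delta_v=0$. Hence $\Gamma$ is meromorphic on $X$.

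Suppose that $\Gamma$ has a pole of order $\nu$ along $\{t=0\}$, with leading coefficient $\Pi$ at a generic point $x$. Taking $w=\partial_j-p_j\partial_n$ in (\ref{geod}) shows that the derivation $t^\nu v$ maps each $p_j$ into $\A$. It also maps $\OO$ into $t\A$. So it induces a derivation $\delta_v$ of $\A_x$, and (\ref{geod}) turns into the hypothesis of Lemma \ref{rnc}. Thus $\Pi=0$, a contradiction.

So $\Gamma$ is holomorphic, and by continuity it is projectively flat on $X$. Choose coordinates at $0$ in which its geodesics are straight lines. By the uniqueness of $\Gamma$, near a regular point they differ from Tr\'epreau's coordinates by a projective transformation. There the web coincides with the dual web of a curve of degree $d$. The symmetric $d$-forms defining the two webs are proportional on an open set, hence on all of $X$. \epf

\begin{corollary}
Let $X$ be a compact simply connected complex manifold of dimension $n\ge5$. Suppose that $X$ carries a web of hypersurfaces of degree $d>2n$ and of maximal rank, given at every point by a system in general position. Then $X\cong\PP^n$, and the web is dual to an algebraic curve.
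\end{corollary}
\pf The local projective connections agree, by uniqueness. The developing map $X\to\PP^n$ is a local biholomorphism of compact manifolds, hence a covering, hence an isomorphism. The last paragraph of the preceding proof then applies globally. \epf

\section{Concluding remarks}\label{remarks}

\noindent$\bullet$ {\bf The plane.} Propositions \ref{classh} and \ref{classc} hold for $n=2$. A planar web can be regarded in both ways, and the two connection forms differ. The form (\ref{gc}) is the Chern connection form of \cite{A2,A4}. Thus every monic cubic ODE with a hexagonal web and a holomorphic Chern connection comes from a three-dimensional F-manifold, without any symmetry assumption.

\medskip
\noindent$\bullet$ {\bf Symmetries and Frobenius structures.} The base of a miniversal unfolding has the Euler field $\sum u_i\partial/\partial u_i$. By the work of K.~Saito and M.~Saito it also carries a Frobenius structure (see \cite[Theorem 11.1]{H}). So every web of curves in Theorem \ref{smooth} has an infinitesimal symmetry and is the booklet web of a Frobenius manifold. The symmetry and the holomorphy of the connection, which are hypotheses in \cite{A4}, are conclusions here.

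\medskip
\noindent$\bullet$ {\bf General position is needed.} Let $n\ge3$. Pull back a constant web of hyperplanes by the double cover branched along a generic smooth hypersurface $S$. The space $M$ consists of $n+1$ disjoint smooth sheets, but general position fails over $S$. The germ of $S$, up to the affine symmetries of the constant web, is a functional modulus.

\medskip
\noindent$\bullet$ {\bf Condition (R) is needed.} Let $S=\{w=0\}$ be transverse to a constant web of lines. Write its constant fields, normalized to sum to zero, as $c_i(\partial_w+\eta_i)$ with $\eta_i(w)=0$. After the substitution $w=t^2$ the directions are $\partial_t+2t\eta_i$. Their algebra is spanned by $1$, the components of $t\eta$, and $t^2\OO^{n+1}$. It has the Frobenius form $t^{-2}\sum c_ia_i$, so general position holds. Along $t=0$ we have $\m^3=0$, the form $\gamma$ has a pole, and $S$ is again a functional modulus.

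The same computation applies to the hypersurfaces $t^\beta y_i={\rm const}$, where $\beta\neq0$, $y_1=1$, $\sum y_i=0$, and all $y_i\ne0$. It gives $\gamma=-(1+\beta)\,dt/t$. So these are not Abel webs unless $\beta=-1$.

For $n=3$, pairs of double points give exceptions even with smooth connected $M$. Put $a=p^2+q^2$, $b=p^2q^2$ and $z=p+q$. The surfaces $\pm p^3\pm q^3-\frac32y={\rm const}$ form a flat web in the coordinates $(a,b,y)$. It is defined by
$$
db+z\,dy-\tfrac12(z^2+a)\,da=0,\qquad (z^2-a)^2=4b .
$$
This system is smooth and in general position. Its fibre along $b=0$ is a pair of double points, so it is not equivalent to (\ref{clairaut}).

\medskip
\noindent$\bullet$ {\bf Higher degrees.} For $n=3$ the number of distinct points required in Theorem \ref{algebraization} cannot be lowered. Take the 7-web with first integrals
$$
y+\frac{t^2}{\lambda_i-x}\quad(i=1,\dots,4),\qquad x+\frac{t^2}{\mu_j-y}\quad(j=1,2,3),
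$$
where the $\lambda_i$, and likewise the $\mu_j$, are distinct and non-zero. Its conormals lie on the conic $dy+2z\,dt+z^2dx$, so it is in general position, and $M_x$ has two points along $t=0$. In the coordinates $(x,y,xy-t^2)$ it is dual to seven lines on a quadric. This curve has arithmetic genus $6$, so the rank is maximal. The linearizing map is unique up to a projectivity and is ramified along $t=0$. Hence the web is not algebraizable at the origin.

The degrees $n+2\le d\le2n$, and the $C^\infty$ versions of the theorems, are not treated here.

\end{document}
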